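\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Centrally Stable PI-Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring is centrally stable if its center maps onto the center of each of its homomorphic images. Bre\v sar and Gogi\'c described the finite-dimensional algebras over perfect fields with this property, and Braun had shown that it characterizes Azumaya algebras among PI-rings that are finitely generated over a Noetherian central subring. We remove all finiteness assumptions. After showing that central stability of unital algebras is preserved by tensor products, which answers a question of Bre\v sar and Gogi\'c, we prove our main result: a unital PI-ring is centrally stable if and only if it is an Azumaya algebra locally at every maximal ideal of its center. We also determine exactly the centers for which the word ``locally'' can be omitted, and the fields over which the radical criterion of Bre\v sar and Gogi\'c is valid.
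\end{abstract}

\keywords{Centrally stable ring, center, PI-ring, Azumaya algebra, elementary operator, tensor product}

\subjclass[2020]{16H05, 16R20, 16U70}
\maketitle

\section{Introduction}

A surjective ring homomorphism $\varphi:A\to B$ carries the center $Z(A)$ into the center $Z(B)$, and one may ask for which $A$ it always carries it onto $Z(B)$. For unital $C^*$-algebras the answer was found by Vesterstr\o m \cite{V}: this happens precisely when maximal ideals are determined by their intersections with the center. Bre\v sar and Gogi\'c \cite{BG} studied the algebraic problem under the following name. (All our rings and algebras are unital.)

\begin{definition}
A ring $A$ is {\em centrally stable} if $Z(A/I)=(Z(A)+I)/I$ for every ideal $I$ of $A$.
\end{definition}

Their main theorem \cite[Theorem 4.12]{BG} concerns a finite-dimensional algebra $A$ over a perfect field $F$. It says that $A$ is centrally stable if and only if its radical is generated by central elements, and that this holds if and only if
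\begin{equation}\label{eprod}
A\cong (C_1\otimes_{F_1}A_1)\times\cdots\times(C_r\otimes_{F_r}A_r)
\end{equation}
with $C_i$ commutative and $A_i$ central simple over an extension $F_i$ of $F$. They left open whether the tensor product of two centrally stable algebras is centrally stable, and expected a negative answer \cite[Section 3]{BG}.

Two earlier results tie the same property to Azumaya algebras. Popov \cite[Proposition 0.7.1]{P} showed that a finite-dimensional algebra over any field is centrally stable if and only if it is Azumaya over its center. Already in 1982, Braun \cite{Br} had proved this equivalence for every PI-ring that is finitely generated as an algebra over a Noetherian central subring. To our knowledge, Braun's theorem is the strongest structure theorem on the subject. It does not extend verbatim to all PI-rings (Example \ref{expure}). The class that gives the correct statement is the following one.

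\begin{definition}
A ring $A$ with center $Z$ is {\em locally Azumaya} if, for every maximal ideal $\fm$ of $Z$, the localization $A_\fm=A\otimes_ZZ_\fm$ is an Azumaya algebra with center $Z_\fm$.
\end{definition}

Section \ref{s2} contains a description of central stability by elementary operators, together with examples that mark the limits of our theorems. In Section \ref{s3} we deduce that the question on tensor products has a positive answer. Section \ref{s4} is devoted to the main result, Theorem \ref{tmain}. It states that, for an arbitrary PI-ring $A$,
$$A\text{ is centrally stable}\iff A\text{ is locally Azumaya},$$
and that both hold exactly when every subbimodule of $A\oplus A$ is generated by central elements. In fact, we only assume that each prime homomorphic image of $A$ is a PI-ring, which is a necessary condition for being locally Azumaya. It follows that Braun's equivalence holds without finite generation whenever the center is a domain, a semilocal ring, or a Noetherian ring, and we characterize the centers for which it holds. Section \ref{s5} returns to finitely generated algebras. There we drop the Noetherian assumption from Braun's theorem and require polynomial identities only of the primitive images. We also extend the radical criterion to finitely generated PI-algebras. This criterion turns out to be valid exactly when ${\rm char}\,F=0$, or ${\rm char}\,F=p$ and $[F:F^p]\le p$. Our tools are the theorems of Kaplansky, Posner, Artin-Whaples and Artin-Procesi and, in the last section, Schelter's dimension formula.

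\section{Remarks and Examples}\label{s2}

Below, $F$ is a field, $A$ is a ring, and $Z=Z(A)$. We write $[x,y]=xy-yx$, and $\Id(X)$ for the ideal generated by a set $X$. By an {\em image} of $A$ we mean a homomorphic image, and by a PI-ring a ring satisfying a monic polynomial identity with integer coefficients.

An {\em elementary operator} on $A$ is a map of the form $f(x)=\sum_iu_ixv_i$ with $u_i,v_i\in A$. We call it {\em unital} if $f(1)=1$. Elementary operators are $Z$-linear, map each ideal into itself, and are closed under composition. If $f$ is unital and $I$ is an ideal, then
\begin{equation}\label{efix}
a+I\in Z(A/I)\implies f(a)-a\in I.
\end{equation}
In particular, $f$ fixes $Z$ pointwise. Every unital elementary operator on $A/I$ is induced by one on $A$: lift the coefficients to obtain an operator $f$, and add to it $x\mapsto(1-f(1))x$.

\begin{proposition}\label{pdef}
For any ring $A$, these statements are equivalent:
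\begin{enumerate}
\item[{\rm (i)}] $A$ is centrally stable.
\item[{\rm (ii)}] Each $a\in A$ belongs to $Z+\Id([a,A])$.
\item[{\rm (iii)}] For each finite set $X\subseteq A$ there is a unital elementary operator $f$ with $f(X)\subseteq Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\implies$(ii). The element $a$ is central modulo $\Id([a,A])$.

(ii)$\implies$(iii). Write $a=z+\sum_iu_i[a,y_i]v_i$ with $z\in Z$. Then
$$f(x)=x-\sum_iu_i[x,y_i]v_i$$
is a unital elementary operator and $f(a)=z$. Now proceed by induction on $|X|$. If $f$ and $g$ are unital, $f(X)\subseteq Z$, and $g(f(b))\in Z$, then $gf$ maps $X\cup\{b\}$ into $Z$.

(iii)$\implies$(i). Apply \eqref{efix}.
\end{proof}

Condition (iii) evidently passes to images. It also controls the ideals.

\begin{lemma}\label{lid}
Let $A$ be centrally stable, let $I,J$ be ideals of $A$, and let $\fa$ be an ideal of $Z$. Then
\begin{itemize}
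\item[(a)] $(I+J)\cap Z=(I\cap Z)+(J\cap Z)$;
\item[(b)] $\fa A\cap Z=\fa$.
\end{itemize}
\end{lemma}

\begin{proof}
If $z=x+y\in Z$ with $x\in I$ and $y\in J$, choose a unital elementary operator $f$ with $f(x),f(y)\in Z$. Then $z=f(x)+f(y)$, which gives (a). Similarly, if $z=\sum_ic_ia_i\in Z$ with $c_i\in\fa$, and all $f(a_i)$ lie in $Z$, then $z=\sum_ic_if(a_i)\in\fa$.
\end{proof}

\begin{remark}
The equivalence of (i) and (ii) is from \cite[Proposition 2.1]{BG}. Condition (iii) is a finite-set version of Braun's characterization of Azumaya algebras by a unital elementary operator mapping all of $A$ into $Z$ (\cite{Br}, see also \cite{Di}). An approximate version for $C^*$-algebras is due to Magajna \cite{M}. In module-theoretic terms, central stability means that the bimodule $A$ is self-projective, and the two statements above are concrete forms of standard properties of such modules. Rings whose bimodule $A$ has projectivity and generation properties of this kind are studied in \cite{Az2} and \cite{W}.
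\end{remark}

Recall that $A$ is {\em Azumaya} if there is an element $w=\sum_iu_i\otimes v_i\in A\otimes_ZA$ such that $\sum_iu_iv_i=1$ and $aw=wa$ for all $a\in A$. Then $x\mapsto\sum_iu_ixv_i$ maps $A$ into $Z$, so $A$ is centrally stable.

Call an $A$-bimodule $S$ {\em symmetric} if $zs=sz$ for all $z\in Z$ and $s\in S$. A maximal ideal $M$ has {\em degree} $n$ if $A/M$ has dimension $n^2$ over its center. Let $T_n(A)$ be the ideal generated by all values on $A$ of the multilinear identities of $M_n(\mathbb Z)$. These ideals decrease as $n$ grows, and their formation commutes with images and central localizations. A maximal ideal contains $T_n(A)$ if and only if it has degree at most $n$. We will use the following classical facts; see \cite[Chapter 13]{MR} for (A) and (B), and \cite[Chapter II]{DI} for (C).

\begin{itemize}
\item[(A)] (Kaplansky, Posner, Rowen.) A primitive PI-ring is simple and finite-dimensional over its center. If $B$ is a prime PI-ring and $K$ is the field of fractions of $Z(B)$, then $B\otimes_{Z(B)}K$ is a finite-dimensional central simple $K$-algebra. Hence every nonzero ideal of $B$ contains a nonzero central element.
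\item[(B)] (Artin, Procesi.) A ring $A$ is Azumaya of constant rank $n^2$ if and only if $T_n(A)=0$ and all maximal ideals of $A$ have degree $n$.
\item[(C)] A ring $A$ is Azumaya if and only if it is a finitely generated $Z$-module and $A/\fm A$ is central simple over $Z/\fm$ for every maximal ideal $\fm$ of $Z$. In this case $A$ is a finite product of Azumaya algebras of constant rank, and every symmetric $A$-bimodule is generated by its elements that commute with $A$.
\end{itemize}
From (B) we see that
\begin{equation}\label{edich}
T_n(A)\in\{0,A\}\quad\text{for all $n$, if $A$ is Azumaya of constant rank.}
\end{equation}
This applies to every Azumaya algebra with a local center.

\begin{proposition}\label{ploc}
A locally Azumaya ring $A$ is centrally stable, and its prime images are PI-rings.
\end{proposition}

\begin{proof}
Membership of $a$ in the $Z$-module $Z+\Id([a,A])$ can be tested locally. The localization of this module at $\fm$ is $Z_\fm+\Id([a,A_\fm])$, which contains $a$ since $A_\fm$ is centrally stable. If $P$ is a prime ideal of $A$, choose $\fm\supseteq P\cap Z$. Then $A/P$ embeds into an image of the PI-ring $A_\fm$.
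\end{proof}

An ideal $\fa$ of a commutative ring $C$ is {\em pure} if $\fa_\fm\in\{0,C_\fm\}$ for every maximal ideal $\fm$. A pure ideal equals its square, so it is generated by an idempotent if and only if it is finitely generated.

\begin{example}\label{expure}
Let $\fa$ be a pure ideal of $C$, and let $A=C1+M_2(\fa)\subseteq M_2(C)$. Each $A_\fm$ is either $C_\fm$ or $M_2(C_\fm)$. Thus $Z(A)=C$, and $A$ is a locally Azumaya, hence centrally stable, PI-ring. The $(1,2)$ entry maps $A$ onto $\fa$. So if $\fa$ is not finitely generated, then $A$ is not Azumaya. One may take for $C$ the algebra of eventually constant sequences over $F$ and for $\fa$ the ideal of eventually zero sequences.
\end{example}

\begin{example}\label{exder}
Suppose that a field extension $L$ of $F$ has $F$-derivations $\partial_1,\partial_2$ and elements $u_1,u_2$ with $\partial_i(u_j)=\delta_{ij}$. The rule
$$(a+b\varepsilon)(c+d\varepsilon)=ac+\big(ad+bc+\partial_1(a)\partial_2(c)\big)\varepsilon$$
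makes $A=L\oplus L\varepsilon$ an associative $F$-algebra satisfying $[x_1,x_2][x_3,x_4]=0$. Its only ideals are $0$, $A$, and the radical $L\varepsilon$, which is generated by the central element $\varepsilon$. However, $[u_1+b\varepsilon,u_2]=\varepsilon$ for all $b\in L$, while $A/L\varepsilon$ is commutative. So $A$ is not centrally stable.

For any $F$ we may take the rational function field $L=F(u_1,u_2)$. If ${\rm char}\,F=p$ and $[F:F^p]>p$, choose $\alpha\in F\setminus F^p$ and $\beta\in F\setminus F^p(\alpha)$. Then we may take $L=F[u_1,u_2]/(u_1^p-\alpha,u_2^p-\beta)$, and $A$ has dimension $2p^2$.
\end{example}

\begin{example}\label{exnon}
An algebra with center $F$ whose only nonzero proper ideal has codimension one is centrally stable. It is not locally Azumaya, since it is not simple. Here are two instances.
\begin{itemize}
\item[(a)] Let $R=R^2$ be a simple Jacobson radical algebra \cite{SC}. The only primitive image of its unitization $F1+R$ is $F$.
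\item[(b)] The quotient of $U(\mathfrak{sl}_2(\mathbb C))$ by the ideal generated by the Casimir element has this form \cite{Dx}. It is finitely generated and Noetherian, and its only simple image is $\mathbb C$.
\end{itemize}
\end{example}

\section{Central Stability of Tensor Products}\label{s3}

For algebras over a field, the next theorem was obtained in \cite[Proposition 3.2\,(b)]{BG} when one of the factors is central simple.

\begin{theorem}\label{ttens}
Let $A$ and $B$ be centrally stable algebras over a commutative ring $\Lambda$. Then $A\otimes_\Lambda B$ is centrally stable, and its center is the image of $Z(A)\otimes_\Lambda Z(B)$.
\end{theorem}

\begin{proof}
Denote this image by $C$; it is clearly central. A finite set $X\subseteq A\otimes_\Lambda B$ consists of sums of finitely many tensors $a_i\otimes b_i$. Proposition \ref{pdef} provides unital elementary operators $f$ on $A$ and $g$ on $B$ with $f(a_i)\in Z(A)$ and $g(b_i)\in Z(B)$ for all $i$. Then $f\otimes g$ is a unital elementary operator on $A\otimes_\Lambda B$ that maps $X$ into $C$. This proves central stability. If $X=\{t\}$ with $t$ central, then $t=(f\otimes g)(t)\in C$.
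\end{proof}

Together with \cite[Proposition 3.2\,(a)]{BG}, this shows that the tensor product of two nonzero algebras over a field is centrally stable if and only if both factors are. The special case we need later is $\Lambda=Z$ and $B=Z_\fm$.

\begin{corollary}\label{cloc}
If $A$ is centrally stable and $\fm$ is a maximal ideal of $Z$, then $A_\fm$ is centrally stable with center $Z_\fm$.
\end{corollary}

\section{Centrally Stable PI-Rings}\label{s4}

Since $A$ is not assumed to be a finite module over its center, Nakayama's Lemma is not available. In its place we use the fact that every nonzero finitely generated bimodule, such as $\Id(b)$ with $b\ne0$, has a simple quotient $S$. The left and right annihilators of a simple bimodule $S$ are prime ideals, because $IS$ and $SI$ are $0$ or $S$ for each ideal $I$. If $S$ is symmetric, as all subquotients of $A$ are, then the two annihilators have the same intersection with $Z$.

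\begin{lemma}\label{lsimple}
Let $B$ be a prime PI-ring and let $S$ be a simple symmetric $B$-bimodule with zero left annihilator. Then $B$ is simple and $S\cong B$.
\end{lemma}

\begin{proof}
Each nonzero element of $Z(B)$ acts on $S$ as a nonzero bimodule endomorphism, and hence bijectively. So $S$ is a vector space over the field of fractions $K$ of $Z(B)$, and a module over $D\otimes_KD^{\rm o}$, where $D=B\otimes_{Z(B)}K$. By (A), the algebra $D\otimes_KD^{\rm o}\cong\End_K(D)$ is simple Artinian with simple module $D$. Thus $S$ contains a copy of $D$, and therefore a copy of the $B$-bimodule $B$. Both assertions now follow from the simplicity of $S$.
\end{proof}

The next lemma is the core of the argument.

\begin{lemma}\label{llocal}
Let $A$ be a centrally stable ring whose prime images are PI-rings. If $Z$ is local, then $A$ is Azumaya.
\end{lemma}

\begin{proof}
Let $\fm$ be the maximal ideal of $Z$ and $k=Z/\fm$. By Lemma \ref{lid}\,(a), the sum of two proper ideals of $A$ is proper, so $A$ has a unique maximal ideal $M$. The field $Z(A/M)$ is an image of $Z$, so it equals $k$. By (A), $d=\dim_kA/M$ is finite.

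We claim that every simple symmetric $A$-bimodule $S$ is isomorphic to $A/M$. Let $P$ and $Q$ be its left and right annihilators. Since $P\cap Z=Q\cap Z$, Lemma \ref{lid}\,(a) gives $(P+Q)\cap Z\subseteq P$. As $Z$ maps onto $Z(A/P)$, the ideal $(P+Q)/P$ contains no nonzero central element, and so $Q\subseteq P$ by (A). By symmetry, $P=Q$. Thus $S$ is an $A/P$-bimodule, and it is symmetric because $Z$ maps onto $Z(A/P)$. Lemma \ref{lsimple} yields $P=M$ and $S\cong A/M$, as claimed.

Choose $a_1,\dots,a_d\in A$ whose cosets form a basis of $A/M$ over $k$, and let $\lambda_1,\dots,\lambda_d:A/M\to k\subseteq A/M$ be the coordinate functionals. By the Artin-Whaples Theorem, every $k$-linear operator on $A/M$ is elementary. So $\lambda_i$ is induced by an elementary operator $f_i$ on $A$.

Fix $a\in A$. By Proposition \ref{pdef}, there is a unital elementary operator $g$ that maps all the elements $f_i(a)$ and $f_i(a_j)$ into $Z$. Put $h_i=gf_i$. By \eqref{efix}, $h_i$ also induces $\lambda_i$. The matrix $(h_i(a_j))\in M_d(Z)$ is therefore congruent to the identity modulo $\fm$, and so it is invertible. Hence there are $z_1,\dots,z_d\in Z$ such that $\sum_jh_i(a_j)z_j=h_i(a)$ for all $i$. In other words,
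$$b=a-\sum_{j=1}^dz_ja_j\quad\text{satisfies}\quad h_1(b)=\dots=h_d(b)=0.$$
Suppose $b\ne0$. By the claim, there is a surjective bimodule homomorphism $\theta:\Id(b)\to A/M$, and necessarily $\theta(b)\ne0$. On the other hand, since $h_i$ is elementary,
$$\lambda_i(\theta(b))=\theta(h_i(b))=0\quad\text{for all }i.$$
This contradiction shows that $b=0$.

We have proved that $A=\sum_jZa_j$. Consequently $\dim_kA/\fm A\le d$, so $\fm A=M$, and $A$ is Azumaya by (C).
\end{proof}

Example \ref{exder} shows that the radical criterion of \cite{BG} fails for PI-rings, even if all ideals are required to be generated by central elements. The remedy is to use two copies of $A$:
\begin{equation}\label{estar}
\text{every subbimodule $N$ of $A\oplus A$ is generated by $N\cap(Z\oplus Z)$.}
\end{equation}
This property passes to images of $A$, as one sees by taking preimages of subbimodules.

\begin{lemma}\label{lstar}
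Let $A$ be a ring whose prime images are PI-rings. If $A$ satisfies \eqref{estar}, then $A$ is centrally stable.
\end{lemma}

\begin{proof}
Let $M$ be a maximal ideal of $A$ and $\fp=M\cap Z$. We begin by showing that $A_\fp$ is Azumaya with center $Z_\fp$. For $a\in A$, the set
$$N=\{(u,v)\in A\oplus A:\ v-au\in\Id([a,A])\}$$
is a subbimodule containing $(1,a)$. By \eqref{estar}, it contains a pair $(s,z)\in Z\oplus Z$ with $s\notin M$. Hence $a\in Z_\fp+\Id([a,A_\fp])$ in $A_\fp$, and the same follows for every element of $A_\fp$. Thus $A_\fp$ has center $Z_\fp$ and is centrally stable. Its prime images are central localizations of those of $A$, so Lemma \ref{llocal} applies.

Assume now that $A$ is not centrally stable. Let $n$ be the least degree of a maximal ideal of $A$, and let $T=T_n(A)$. We will find an ideal $J$ such that $J+T=A$ and $A/J$ is not centrally stable.

By Proposition \ref{pdef} and its proof, some $a\in A$ is not mapped into $Z$ by any unital elementary operator. The ring $A/T$ is Azumaya by (B), so there is a unital elementary operator $f$ such that $b=f(a)$ is central modulo $T$. Put $I=\Id([b,A])$.

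Consider a maximal ideal $M\supseteq T$ and let $\fp=M\cap Z$. Since $T_\fp\subseteq M_\fp\ne A_\fp$, we have $T_\fp=0$ by \eqref{edich}. Hence $b$ is central in $A_\fp$, so $sb\in Z$ for some $s\in Z\setminus M$, and then $sI=0$. It follows that no maximal ideal contains both $T$ and the left annihilator of $I$. We can therefore choose $t\in T$ with $(1-t)I=0$. Set
$$J=\{x\in A:\ tAx=0\}.$$
This is an ideal, and $I\cap J=0$ because $x=tx+(1-t)x$. For each maximal ideal $M\supseteq T$, the equality $T_{M\cap Z}=0$ provides an element of $Z\setminus M$ that annihilates $t$, and hence lies in $J$. So $J+T=A$.

If $A/J$ were centrally stable, then $g(b)$ would be central modulo $J$ for some unital elementary operator $g$. By \eqref{efix}, $g(b)$ is also central modulo $I$. Since $I\cap J=0$, we would get $gf(a)\in Z$, contrary to the choice of $a$.

Thus $A/J$ is not centrally stable, and in particular $J\ne A$. All maximal ideals containing $J$ have degree greater than $n$, since they do not contain $T$. As $A/J$ inherits the hypotheses, we may repeat the construction indefinitely. We obtain proper ideals $J_1\subseteq J_2\subseteq\cdots$ such that every maximal ideal containing $J_i$ has degree greater than $i$. A maximal ideal containing their union then has no finite degree, which contradicts (A).
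\end{proof}

The main result follows by assembling these lemmas.

\begin{theorem}\label{tmain}
Let $A$ be a PI-ring or, more generally, a ring whose prime images are PI-rings. Then these statements are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $A$ is centrally stable.
\item[{\rm (ii)}] Every subbimodule of $A\oplus A$ is generated by its intersection with $Z(A)\oplus Z(A)$.
\item[{\rm (iii)}] $A$ is locally Azumaya.
\end{enumerate}
When they hold, $\fa\mapsto\fa A$ is a bijection from the ideals of $Z(A)$ onto the ideals of $A$.
\end{theorem}

\begin{proof}
(i)$\implies$(iii). Combine Corollary \ref{cloc} with Lemma \ref{llocal}.

(iii)$\implies$(ii). Let $N$ be a subbimodule of $A\oplus A$, and let $N'$ be generated by $N\cap(Z\oplus Z)$. For each maximal ideal $\fm$ of $Z$, the bimodule $N'_\fm$ is generated by $N_\fm\cap(Z_\fm\oplus Z_\fm)$, so it equals $N_\fm$ by (C). Hence $N'=N$.

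(ii)$\implies$(i). This is Lemma \ref{lstar}.

The map $\fa\mapsto\fa A$ is surjective by (ii) and injective by Lemma \ref{lid}\,(b).
\end{proof}

\begin{remark}
By Proposition \ref{ploc}, the assumption on prime images is implied by (iii), so it is the weakest one under which (i) implies (iii). Example \ref{exnon}\,(a) shows that assuming it for primitive images is not enough. The theorem also decides central stability of PI-algebras without unity, since adjoining a unity does not affect this property \cite[Proposition 2.15]{BG}.
\end{remark}

We next examine when the local conclusion becomes a global one.

\begin{lemma}\label{lidem}
Suppose that the simple images of $A$ are PI-rings and that each $T_n(A)$ is generated by a central idempotent $e_n$. Then $A$ is Azumaya.
\end{lemma}

\begin{proof}
A maximal ideal of degree $n$ does not contain $1-e_n$. So the ascending union of the ideals $(1-e_n)A$ is $A$, and $e_n=0$ for large $n$. With $e_0=1$, the ring $A$ is the finite product of the nonzero rings among $(e_{n-1}-e_n)A$, and these are Azumaya by (B).
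\end{proof}

\begin{corollary}\label{cpure}
Let $C$ be a commutative ring. All centrally stable PI-rings with center $C$ are Azumaya if and only if all pure ideals of $C$ are generated by idempotents. In particular, a PI-ring whose center is a domain, a semilocal ring, or a Noetherian ring is centrally stable if and only if it is Azumaya.
\end{corollary}

\begin{proof}
Necessity is shown by Example \ref{expure}. Conversely, let $A$ be a centrally stable PI-ring with center $C$. By Theorem \ref{tmain} and \eqref{edich}, $T_n(A)\cap C$ is a pure ideal of $C$ that generates $T_n(A)$. So Lemma \ref{lidem} applies. Finally, a domain has only trivial pure ideals, and pure ideals of semilocal or Noetherian rings are finitely generated.
\end{proof}

Thus every centrally stable prime PI-ring is Azumaya. So is every centrally stable PI-ring with the ascending chain condition on ideals, its center being Noetherian by Lemma \ref{lid}\,(b). We also recover the decomposition \eqref{eprod}, over any field and without finite dimension.

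\begin{corollary}\label{cart}
Let $A$ be a PI-algebra over $F$ with a nilpotent ideal $N$ such that $A/N$ is semisimple Artinian. Then $A$ is centrally stable if and only if it has the form \eqref{eprod}, where $C_i$ is a commutative $F$-algebra, $F_i$ is a subfield of $C_i$, and $A_i$ is a finite-dimensional central simple $F_i$-algebra.
\end{corollary}

\begin{proof}
Such a product is Azumaya. Conversely, let $A$ be centrally stable. Then $Z/(Z\cap N)\cong Z(A/N)$, so $Z$ is a finite product of local rings with nilpotent maximal ideals. We may assume that $Z$ is local with maximal ideal $\fm$. By Cohen's Structure Theorem, some subfield $F_1$ of $Z$ maps onto $Z/\fm$. By Lemma \ref{llocal}, $A$ is Azumaya. Over a Henselian local ring, an Azumaya algebra is determined up to isomorphism by its residue algebra (\cite{Az1}, \cite[Th\'eor\`eme 6.1]{G}). Hence $A\cong Z\otimes_{F_1}(A/\fm A)$ as $Z$-algebras.
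\end{proof}

Here $F_i$ is not required to contain $F$. If $F$ is perfect and $A$ is finite-dimensional, Hensel's Lemma allows us to choose $F_i\supseteq F$, as in \cite{BG}.

\section{Centrally Stable Finitely Generated Algebras}\label{s5}

Under a finiteness assumption, Theorem \ref{tmain} can be sharpened in two ways. The first is that primitive images may replace prime ones.

\begin{lemma}\label{lfg}
A locally Azumaya ring $A$ that is finitely generated as a $Z$-algebra is Azumaya.
\end{lemma}

\begin{proof}
Let $W$ be the $Z$-module of all $w\in A\otimes_ZA$ with $aw=wa$ for every $a\in A$. It suffices to impose this on finitely many generators, so the formation of $W$ commutes with localization. Multiplication maps $W$ onto an ideal of $Z$ whose localizations at all maximal ideals contain $1$. Hence this ideal is $Z$.
\end{proof}

\begin{theorem}\label{tfg}
Let $A$ be a ring that is left Noetherian or finitely generated as an algebra over its center. Then $A$ is Azumaya if and only if it is centrally stable and each of its left primitive images is a PI-ring.
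\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency, fix $n$ and put $T=T_n(A)$. By Lemma \ref{lidem}, it is enough to show that $T$ is generated by a central idempotent, and we may assume $T\ne A$.

The ring $A/T^2$ is a centrally stable PI-ring. By Theorem \ref{tmain} and \eqref{edich}, its nilpotent ideal $T/T^2=T_n(A/T^2)$ vanishes locally. Hence $T=T^2$.

Let us show that $T$ is a finitely generated left ideal. We need only treat the case where $A$ is generated over $Z$ by finitely many elements $x_i$. By Theorem \ref{tmain} and Lemma \ref{lfg}, every image of $A$ that is a PI-ring is Azumaya, and its center is the image of $Z$. Thus $A=V+T$, where $V=Za_1+\dots+Za_d$ and $a_1=1$. Choose $b_{ij}\in T$ with $x_ia_j-b_{ij}\in V$, and put $L=\sum_{i,j}Ab_{ij}$. Then $V+L$ is a left ideal containing $1$, so $A=V+L$. The ideal
$$I=LA=La_1+\dots+La_d\subseteq T$$
is therefore finitely generated on the left. The ring $A/I$ is a finite $Z$-module, hence a PI-ring, hence Azumaya. By (C) and \eqref{edich}, $T/I$ is generated by a central idempotent. So $T$ is indeed a finitely generated left ideal.

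Put $\ft=T\cap Z$ and suppose that $T\ne\ft T$. Then the left module $T/\ft T$ has a simple quotient $W$. Its annihilator $M$ contains $\ft$ and is a maximal ideal by (A). From $T=T^2$ we get $TW=W$, so $T+M=A$. Lemma \ref{lid}\,(a) now gives $1\in\ft+(M\cap Z)\subseteq M$, which is absurd.

Hence $T=\ft T$, and consequently $T=\ft A=\ft^2A$. As $T$ is finitely generated, $T=\fa A$ for a finitely generated ideal $\fa$ of $Z$. By Lemma \ref{lid}\,(b), $\fa=\ft=\ft^2$. Thus $\ft$, and with it $T$, is generated by an idempotent of $Z$.
\end{proof}

No bound on the degrees of the primitive images is assumed here. By Example \ref{exnon}\,(b), primitive images cannot be replaced by simple ones.

The second sharpening is that, over a field, condition (ii) of Theorem \ref{tmain} can be replaced by a condition on maximal ideals. We need some further facts on a finitely generated PI-algebra $A$ over $F$; see \cite[Chapter 13]{MR} and \cite[Chapter 4]{Row}.

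\begin{itemize}
\item[(D)] Simple $A$-modules are finite-dimensional over $F$. The algebra $A$ has finitely many minimal prime ideals, and its classical Krull dimension $\dim A$ is finite.
\item[(E)] If $A$ is Azumaya, then $Z(A)$ is a finitely generated algebra (Artin-Tate), so $A$ is Noetherian and finitely presented. If $A$ is prime, then each nonzero ideal contains a nonzero central element $c$ such that $A[c^{-1}]$ is Azumaya.
\item[(F)] If $A$ is prime, then $\dim A$ is the transcendence degree of $Z(A)$ over $F$, and $\dim A={\rm ht}\,P+\dim A/P$ for each prime ideal $P$ (Schelter \cite{S}).
\end{itemize}

\begin{lemma}\label{lpow}
Let $M$ be a maximal ideal of finite codimension and degree $n$ in an $F$-algebra $A$. Suppose that $M=\Id(M\cap Z)$ and that $L=Z(A/M)$ is generated by one element $u$ over the image of $Z$. Then $T_n(A)\subseteq M^j$ for all $j\ge1$.
\end{lemma}

\begin{proof}
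Let $\overline F$ be an algebraic closure of $F$, let $B=(A/M^j)\otimes_F\overline F$, and let $C$ be the image of $Z\otimes_F\overline F$ in $B$. Put $\fm=M\cap Z$. Then $\fm^jB=0$ and $B/\fm B=(A/M)\otimes_F\overline F$. Modulo its nilpotent radical, $B$ is a product of copies of $M_n(\overline F)$. Lifting matrix units, we get $B=M_n(R)$, where the centralizer $R$ of the matrix units contains $C$.

The center of $B/\fm B=M_n(R/\fm R)$ contains $L\otimes_F\overline F$, and a comparison of dimensions shows that $R/\fm R=L\otimes_F\overline F$. If $r\in R$ is a preimage of $u$, then $R=C[r]+\fm R$. Iterating this equality $j$ times gives $R=C[r]$. So $R$ is commutative, and $A/M^j\subseteq M_n(R)$ satisfies the multilinear identities of $M_n(\mathbb Z)$.
\end{proof}

\begin{lemma}\label{linj}
Let $A$ be a finitely generated PI-algebra over $F$. If the map $P\mapsto P\cap Z$ is injective on maximal ideals, then it is injective on prime ideals.
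\end{lemma}

\begin{proof}
Suppose that $P_1$ and $P_2$ are primes with $P_1\cap Z=P_2\cap Z=\fp$ and $P_2\not\subseteq P_1$. By (E), there are nonzero central elements $c_i\in A/P_i$, with $c_1\in(P_1+P_2)/P_1$, such that the algebras $B_i=(A/P_i)[c_i^{-1}]$ are Azumaya. Their centers $C_i$ are finitely generated domains containing $Z/\fp$. The finitely generated commutative $F$-algebra $C_1\otimes_{Z/\fp}C_2$ is nonzero, as is seen by inverting the nonzero elements of $Z/\fp$. Any one of its maximal ideals contracts to maximal ideals $\fn_i$ of $C_i$ that have finite codimension and the same preimage in $Z$.

Each $B_i/\fn_iB_i$ is a finite-dimensional simple algebra. In it, $c_i^{-1}$ is a polynomial in $c_i$, so $A$ maps onto it. The kernels $M_1$ and $M_2$ are maximal ideals of $A$ with the same intersection with $Z$. They are distinct, since $P_2\subseteq M_2$ and $P_2\not\subseteq M_1$. This contradicts the assumption.
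\end{proof}

\begin{lemma}\label{lsplit}
Under the assumptions of Lemma \ref{linj}, every finitely generated ideal $T$ of $A$ with $T^2=T$ is generated by a central idempotent.
\end{lemma}

\begin{proof}
We claim that every prime ideal $Q$ satisfies $T\subseteq Q$ or $T+Q=A$. Otherwise, by (D), there is a maximal counterexample $Q$. Let $B=A/Q$ and $d=\dim B$, and let $C$ and $U$ be the images of $Z$ and $T$ in $B$. Then $0\ne U\ne B$. Choose a prime $P$ of $B$ minimal over $U$. A prime strictly between $0$ and $P$ would give a larger counterexample, so $P$ has height one. By (F), $\dim B/P=d-1$.

By Lemma \ref{linj}, distinct primes of $B$ have distinct intersections with $C$. So there is a chain of primes of $C$ of length $d-1$ ascending from $\fp=P\cap C$. The domain $C$ has transcendence degree at most $d$, and hence Krull dimension at most $d$. Therefore the only primes of $C$ inside $\fp$ are $0$ and $\fp$, and the only primes of $B_\fp$ are $0$ and $P_\fp$.

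Let $S$ be a simple quotient of the $B_\fp$-bimodule $U_\fp$. Since $U_\fp S=S$ and $U_\fp\subseteq P_\fp$, the left annihilator of $S$ must be $0$. By Lemma \ref{lsimple}, $B_\fp$ is simple. This contradicts $P_\fp\ne0$ and proves the claim.

Let $I$ be the intersection of the finitely many minimal primes not containing $T$ (with $I=A$ if there are none). By the claim, $I+T=A$. Every prime contains $I$ or $T$, so $I\cap T$ is nil. Lifting an idempotent modulo $I\cap T$, we find an idempotent $e\in T$ with $1-e\in I$.

By Lemma \ref{linj}, the left and right annihilators of a simple symmetric $A$-bimodule $S$ coincide, and this prime contains $e$ or $1-e$. So $eS(1-e)=0$. A nonzero element $x\in eA(1-e)$ would have a nonzero image in a simple quotient of $\Id(x)$. Hence $eA(1-e)=0$. Likewise $(1-e)Ae=0$, so $e$ is central.

Finally, $(1-e)T\subseteq I\cap T$ is a finitely generated idempotent ideal contained in every prime. A simple quotient $S$ of it would satisfy both $(1-e)TS=S$ and $(1-e)TS=0$. Hence $(1-e)T=0$ and $T=eA$.
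\end{proof}

\begin{theorem}\label{tmax}
A finitely generated PI-algebra $A$ over an arbitrary field $F$ is centrally stable if and only if, for every maximal ideal $M$ of $A$,
\begin{itemize}
\item[(a)] $M=\Id(M\cap Z(A))$, and
\item[(b)] the field $Z(A/M)$ is generated by one element over the image of $Z(A)$.
\end{itemize}
\end{theorem}

\begin{proof}
If $A$ is centrally stable, then (a) follows from Theorem \ref{tmain} and (b) is trivial. Conversely, assume (a) and (b). Let $n$ be the least degree of a maximal ideal and put $T=T_n(A)$. By (B), $A/T$ is Azumaya. By (E), it is Noetherian and $T$ is a finitely generated ideal.

Suppose that $T\ne T^2$. Choose an ideal $K$ with $T^2\subseteq K\subset T$ such that $S=T/K$ is a simple bimodule. Then $S$ is a simple module over $(A/T)\otimes_F(A/T)^{\rm o}$. This algebra is a finite module over a finitely generated central subalgebra, so $S$ is finite-dimensional by (D). It follows that $A/K$ is Noetherian and that the left annihilator of $S$ is a maximal ideal $M$. Since $M\supseteq T$, its degree is $n$.

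By (a), $M/K$ is generated by central elements. The Artin-Rees Lemma, which holds for such ideals in Noetherian rings \cite[Section 4.2]{MR}, gives
$$S\cap(M/K)^j\subseteq MS=0$$
for some $j$. But $S\subseteq(M/K)^j$ by Lemma \ref{lpow}. This contradiction proves that $T=T^2$.

By (a), Lemma \ref{lsplit} applies. So $A\cong A/T\times eA$ for a central idempotent $e$ generating $T$. If $e\ne0$, then $eA$ again satisfies (a) and (b), and its maximal ideals have degree greater than $n$. Degrees are bounded in a PI-algebra, so after finitely many steps $A$ is expressed as a product of Azumaya algebras. In particular, it is centrally stable.
\end{proof}

Condition (b) is automatic when every finite extension of $F$ is simple. By a classical theorem of Steinitz, these are the fields in (i) below. They include all perfect fields, but also imperfect ones such as $\mathbb F_p(t)$.

\begin{corollary}
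For a field $F$, these statements are equivalent:
\begin{enumerate}
\item[{\rm (i)}] Either ${\rm char}\,F=0$, or ${\rm char}\,F=p$ and $[F:F^p]\le p$.
\item[{\rm (ii)}] A finitely generated PI-algebra over $F$ is centrally stable if and only if its maximal ideals are generated by central elements.
\item[{\rm (iii)}] A finite-dimensional $F$-algebra $A$ is centrally stable if and only if $\rad(A)=\Id(Z(A)\cap\rad(A))$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i)$\implies$(ii). Use Theorem \ref{tmax} and (D).

(ii)$\implies$(iii). The condition on the radical is necessary by Theorem \ref{tmain}. Suppose it holds, and put $\fn=Z\cap\rad(A)$. Every maximal ideal has the form $M=\Id(e)+\rad(A)$, where $e$ is an idempotent that is central modulo $\rad(A)$. Then $eA(1-e)\subseteq\fn A$, so $eA(1-e)=\fn\,eA(1-e)$, and this is zero because $\fn$ is nilpotent. Likewise $(1-e)Ae=0$. Thus $e$ is central, and $M$ is generated by central elements.

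(iii)$\implies$(i). See Example \ref{exder}.
\end{proof}

Example \ref{exder} also shows that finite generation cannot be omitted from (ii) over any field.

\end{document}
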